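# Lisca's theorem from two-digit addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lisca's classification of the lens spaces that bound rational homology balls, including the ribbon conjecture for 2-bridge knots. If $L(m^2,q)$ bounds, its correction terms show that some $m$-term arithmetic progression with difference $q$ modulo $m^2$ has distinct leading digits in base $m$. An observation about the carries in this progression then gives a ribbon surface directly, without any classification. The same observation gives Lisca's list.

## 1. Introduction

Let $p>q>0$ be coprime. The lens space $L(p,q)$ is the double cover of $S^3$ branched along the 2-bridge link $K(p,q)$. This link has one component if $p$ is odd and two if $p$ is even. All 4-manifolds below are smooth, compact and oriented.

Let $\mathcal R$ be the smallest set of reduced fractions $p/q>1$ that is closed under $q\mapsto p-q$ and $q\mapsto q^{-1}\bmod p$, and contains those with $p=m^2$ and $q$ of one of the following types, where $\varepsilon=\pm1$:

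- **(i)** $q=mk+\varepsilon$, where $0<k<m$ and $\gcd(m,k)\le 2$;
- **(ii)** $q=d(m+\varepsilon)$, where $d>1$ divides $2m-\varepsilon$;
- **(iii)** $q=d(m+\varepsilon)$, where $d>1$ is odd and divides $m+\varepsilon$.

**Theorem.** *The following are equivalent.*

1. *$L(p,q)$ bounds a rational homology ball.*
2. *$K(p,q)$ bounds a ribbon immersion in $S^3$ of a disk (if $p$ is odd), or of the disjoint union of a disk and a Möbius band (if $p$ is even).*
3. *$p/q\in\mathcal R$.*
4. *$p=m^2$, and for some integer $x_0$ the numbers $\lfloor (x_0+jq)/m\rfloor$, $0\le j<m$, are distinct modulo $m$.*

The double cover of $B^4$ branched along a slice disk is a rational homology ball. Hence every smoothly slice 2-bridge knot is ribbon.

The equivalence of (1), (2) and (3) is the main theorem of Lisca [Li], with a known correction: the printed definition of $\mathcal R$ omits the case $\gcd(m,k)=2$ (see [BBL, §1]). The correction affects only even $p$, and it is necessary. For example, $100/41$ satisfies (4) with $x_0=5$, but none of $41,59,61,39$ is of a printed type.

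### Previous work

Ribbon disks for the knots in $\mathcal R$ go back to Casson, Gordon and Conway (see [CG] and [Li, §1]). Lisca proved (1)⇒(3) using Donaldson's theorem and an inductive classification of lattice embeddings that occupies six sections of his paper. He then proved (3)⇒(2) family by family, with diagrams.

Rasmussen observed that every lens space on the list arises by integral surgery on a knot in $S^1\times S^2$ [G1, §1.5]. Baker, Buck and Lecuona [BBL] described such knots and the corresponding bands, again family by family. Greene [G2] showed that the correction term obstruction for slice 2-bridge knots is equivalent to the lattice obstruction, so its sufficiency follows from Lisca's theorem.

I know of no earlier proof of (1)⇒(2) or (1)⇒(3) that avoids classifying lattice embeddings. The recent classification of genus zero simple knots [GLL] takes Lisca's list as input.

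### What is new

The contribution is condition (4) and the proof

$$(2)\Rightarrow(1)\Rightarrow(4)\Rightarrow(2),\qquad (4)\Leftrightarrow(3).$$

It uses no lattice embeddings, continued fractions, induction or link diagrams. The ribbon conjecture for 2-bridge knots is proved by the end of §4, by one construction that does not mention $\mathcal R$. The list is derived in §5. The easy implication (2)⇒(1) is proved in the usual way.

### Standard facts used

Orientations of lens spaces and mirror images of links will not matter. Facts A and B take the place of Donaldson's theorem.

**A** ([OS, §4.1, Proposition 4.8]; for the labelling see also [CH, §6]). There is an affine identification of $\mathrm{Spin}^c(L(p,q))$ with $\mathbb Z/p$ under which, for one orientation, the correction terms $\delta(i)$ satisfy
$$\delta(i)=\frac14-\frac{(2i+1-p-q)^2}{4pq}-\delta'(i)\qquad(0\le i<p+q).$$
Here $\delta'(i)$, a correction term of $L(q,p)$, depends only on $i \bmod q$.

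**B** ([CG], [OS, Proposition 9.9]). If a rational homology sphere $Y$ bounds a rational homology ball, then $|H^2(Y)|=m^2$ for some $m$. The $\mathrm{Spin}^c$ structures that extend over the ball form a coset of a subgroup of order $m$, and their correction terms vanish.

**C** (the Montesinos trick [Mo]). Let $\kappa$ be a knot in the double cover of $S^3$ branched along a link $K$. Suppose that the covering involution preserves $\kappa$ and fixes exactly two of its points. Then every integral surgery on $\kappa$ is the double branched cover of a link that differs from $K$ by one band move.

**D** (Tollefson [To]). The only link in $S^3$ with double branched cover $S^1\times S^2$ is the two-component unlink.

## 2. The implications (2)⇒(1)⇒(4)

**(2)⇒(1).** Push the ribbon surface into $B^4$ and let $W$ be the double cover branched along it. The surface has Euler characteristic $1$, so $\chi(W)=2-1=1$. It has no local maxima, so $W$ is built from handles of index at most $2$ [GS, §6.3]. Thus $b_3(W)=0$ and $H_1(\partial W)\to H_1(W)$ is onto. Hence $b_1(W)=0$, and then $b_2(W)=0$. ∎

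**(1)⇒(4).** Write $[i]\in\{0,\dots,p-1\}$ for the residue of $i$ modulo $p$. Subtracting two instances of Fact A gives the known formula (see [LL], [DW])
$$\delta(i+q)-\delta(i)=\frac{p-1-2[i]}{p}.$$
By Fact B, $p=m^2$ and there is an $x_0$ such that $\delta(i)=0$ whenever $i\equiv x_0\pmod m$. For such $i$ we have $\delta(i+mq)=\delta(i)$, so telescoping gives
$$\sum_{j=0}^{m-1}[i+jq]=\frac{m(p-1)}2 .$$

Replace $i$ by $i+m$. Each of the $m$ terms gains $m$, and each term that was at least $p-m$ also loses $p$. The sum is unchanged and $m\cdot m=p$, so exactly one term was at least $p-m$.

Take $i=x_0+nm$. We have shown that exactly one $j\in\{0,\dots,m-1\}$ satisfies $\lfloor (x_0+jq)/m\rfloor\equiv-1-n\pmod m$. Since $n$ is arbitrary, this is (4). ∎

## 3. Carries

Let $p=m^2$ and write
$$q=km+d,\qquad 0\le k<m,\quad 0<d<m .$$
Note that $\gcd(d,m)=1$. Condition (4) depends only on $x_0 \bmod m$, so take $0\le x_0<m$. Write the progression in base $m$:
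$$x_j=[x_0+jq]=ma_j+b_j,\qquad 0\le a_j,b_j<m .$$
Then $a_0=0$, $a_m=d$ and $b_m=b_0=x_0$. Condition (4) says that $a_0,\dots,a_{m-1}$ is a permutation of $0,\dots,m-1$.

The *carry* in the $j$-th addition is
$$c_j=\Big\lfloor\frac{x_0+jd}{m}\Big\rfloor-\Big\lfloor\frac{x_0+(j-1)d}{m}\Big\rfloor\in\{0,1\}.$$
We have
$$a_j\equiv a_{j-1}+k+c_j \pmod m,\qquad c_j=1\iff b_j<d,\qquad c_1+\dots+c_m=d .$$
Put $D=c_1+\dots+c_{m-1}=d-c_m$.

**Carry Lemma.** *Assume (4). For $0<j<m$,*
$$c_j=1\iff a_j\le D\iff x_0<x_j<x_m .$$

For example, $m=10$, $q=73$ and $x_0=1$ give
$$01,\ 74,\ 47,\ \mathbf{20},\ 93,\ 66,\ 39,\ \mathbf{12},\ 85,\ 58,\ 31 .$$
The intermediate terms produced with a carry are $20$ and $12$. They are exactly the terms between $01$ and $31$.

*Proof.* The residues $a_j-c_j\equiv a_{j-1}+k$, $0<j<m$, are distinct modulo $m$. Suppose $c_j=1$ and $a_j>1$. Then $a_j-1=a_i$ for some $0<i<m$, and distinctness forces $c_i=1$. So the $D$ numbers $a_j$ with $0<j<m$ and $c_j=1$ form an initial segment of the positive integers. This proves the first equivalence.

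The second equivalence is clear if $a_j\ne d$. If $a_j=d$, the first equivalence says that $c_j=1-c_m$, so exactly one of $b_j$ and $b_m$ is less than $d$. Hence $c_j=1$ if and only if $b_j<b_m$, that is, if and only if $x_j<x_m$. ∎

## 4. The ribbon surface: (4)⇒(2)

We construct a knot in $L(p,q)$ with a longitude that spells the sequence of carries. Surgery along this longitude will give $S^1\times S^2$. The use of primitive curves on a genus two surface is Berge's idea [Be], and knots of this kind appear family by family in [BBL].

**The knot.** Let $T=\mathbb R^2/(p\mathbb Z\times\mathbb Z)$, with coordinates $(u,t)$. Write $L(p,q)=V\cup_T V'$, where the meridians of the solid torus $V$ are the horizontal circles, and those of $V'$ are the closed lines of direction $(q,1)$.

The points $P=(x_0,0)$ and $Q=(x_m,0)$ are joined in $T$ by the two segments
$$\alpha=[x_0,x_m]\times\{0\},\qquad \gamma=\{(x_0+tq,\,t):0\le t\le m\}.$$
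These lie on the boundaries of meridian disks $E\subset V$ and $E'\subset V'$. Let $\tau\subset E$ and $\tau'\subset E'$ be the chords from $P$ to $Q$, and put $\kappa=\tau\cup\tau'$.

The point reflection $z\mapsto P+Q-z$ of $T$ extends over each solid torus $D^2\times S^1$ as a reflection in both factors. This is the standard involution of $L(p,q)$, with quotient $S^3$ and branch set $K(p,q)$ [BZ, Chapter 12]. It exchanges $P$ and $Q$ and reflects both chords. So Fact C applies to $\kappa$.

**Its exterior.** Removing a thin tube around $\tau$ from $V$ leaves a genus two handlebody $H$. What remains of $E$ is a pair of disks: $E_1$, adjacent to $\alpha$, and $E_0$. They cut $H$ into a ball, so $\pi_1(H)$ is free on dual generators $g_0,g_1$. A curve spells $g_i$ each time it crosses $E_i$ upward, that is, in the direction of increasing $t$.

Let $\beta$ be the meridian of $V'$ through $(\frac12,0)$. It bounds a meridian disk disjoint from $E'$. Cutting $V'$ along that disk leaves a ball in which $\tau'$ is unknotted. This ball together with the tube is a tubular neighbourhood $N$ of $\kappa$. Thus the exterior of $\kappa$ is $H$ with a 2-handle attached along $\beta$.

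The curve $\beta$ crosses the circle $t=0$ once at each half-integer, always upward, and $\alpha$ has length $md$. So the word $\rho$ spelled by $\beta$ consists of $md$ letters $g_1$ and $m(m-d)$ letters $g_0$.

**A longitude.** Follow $\gamma$ from one end of the tube to the other, and return along the side of the tube. This gives a longitude $\lambda$ of $N$ that lies on $\partial H$.

At time $t=j$, for $0<j<m$, the segment $\gamma$ passes through $(x_j,0)$. By the Carry Lemma, this point lies in $\alpha$ exactly when $c_j=1$. So $\gamma$ spells $g_{c_1}\cdots g_{c_{m-1}}$.

The segment $\gamma$ leaves $P$ above $E$ and reaches $Q$ from below. The return path can therefore be chosen to cross $E$ exactly once, upward, through whichever of $E_0$ and $E_1$ we like. We choose $E_{c_m}$. Then $\lambda$ spells
$$w=g_{c_1}g_{c_2}\cdots g_{c_m},$$
which consists of $d$ letters $g_1$ and $m-d$ letters $g_0$.

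**The surgery.** Surgery on $\kappa$ along $\lambda$ gives a manifold $Y$ with a genus two Heegaard splitting and
$$\pi_1(Y)=\langle g_0,g_1\mid w,\rho\rangle .$$
In the free basis $g=g_0$, $y=g_0^{-1}g_1$ we have $w=gy^{c_1}gy^{c_2}\cdots gy^{c_m}$. By the definition of $c_j$, this word records the crossings of the segment
$$t\mapsto\Big(t,\ \frac{x_0+\frac12+td}{m}\Big),\qquad 0\le t<m,$$
with the vertical ($g$) and horizontal ($y$) lines of the integer grid.

Since $\gcd(m,d)=1$, this segment projects to a simple closed curve in the punctured torus $(\mathbb R^2\setminus\mathbb Z^2)/\mathbb Z^2$, and a matrix in $SL_2(\mathbb Z)$ makes that curve horizontal. Hence $w$ belongs to a free basis, and $\langle g_0,g_1\mid w\rangle\cong\mathbb Z$. In this abelian group, counting letters gives $\rho=w^m=1$. Therefore $\pi_1(Y)\cong\mathbb Z$.

It follows that $Y$ is the connected sum of $S^1\times S^2$ and a homotopy sphere [He, Chapter 5]. Heegaard genus is additive [Ha], so the homotopy sphere has genus at most one and is $S^3$. Thus $Y\cong S^1\times S^2$.

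**The surface.** By Facts C and D, $K(p,q)$ is obtained from the two-component unlink by one band move. Take disjoint disks bounded by the unlink, and make the band thin and transverse to their interiors. The disks and the band form a ribbon immersed surface with boundary $K(p,q)$.

Abstractly, this surface is a disk, or a disk and a Möbius band, or a disk and an annulus. These have one, two and three boundary components respectively. So the first case occurs when $p$ is odd, and the second when $p$ is even. ∎

This proves that (1), (2) and (4) are equivalent.

## 5. The list: (3)⇔(4)

We keep the notation of §3. Congruences are modulo $m$ unless stated otherwise. An *arc* is a set of cyclically consecutive elements of $\mathbb Z/m$.

### 5.1. Runs

Put $e=\lfloor m/d\rfloor$ and
$$J_r=\{j\in\mathbb Z:\lfloor (x_0+jd)/m\rfloor=r\}.$$
Each $J_r$ has $e$ or $e+1$ elements. Also $J_{r+d}=J_r+m$, so $|J_0|+\dots+|J_{d-1}|=m$.

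The carries cut $a_0,\dots,a_{m-1}$ into $D+1$ *runs*. Run $r$, for $0\le r\le D$, consists of the terms $a_j\equiv kj+r$ with $j\in J_r\cap[0,m)$. It is an arithmetic progression with difference $k$ in $\mathbb Z/m$. Let $s_r$ be its first term and $\ell_r$ its length. Then $s_0=0$, and
$$s_r+\ell_rk\equiv s_{r+1}-1\quad(0\le r<D),\qquad s_D+\ell_Dk\equiv a_m-c_m=D. \tag{5.1}$$

By the Carry Lemma, (4) implies
$$\{s_0,\dots,s_D\}=I,\qquad\text{where } I=\{0,\dots,D\}. \tag{5.2}$$
Whenever (5.2) holds, (5.1) shows that the residues $s_r+\ell_rk$ also enumerate $I$. So adding $k$ preserves the multiset $\{a_0,\dots,a_{m-1}\}$ in $\mathbb Z/m$. In particular, *if $\gcd(k,m)=1$, then (5.2) implies (4).*

We will need the $s_r$ explicitly in one case. Suppose that $2x_0=d-1$ and $k\equiv\varepsilon d$, where $\varepsilon=\pm1$. Then $d$ is odd, $c_m=1$ and $D=d-1$. Let $\langle n\rangle$ denote the residue of $n$ modulo $d$ in $(-d/2,d/2)$.

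For $j=\min J_r$ we have $0\le x_0+jd-rm<d$, which says that $jd-rm=\langle -rm\rangle$. Since $s_r\equiv\varepsilon dj+r$, we get
$$s_r\equiv r+\langle\mu r\rangle\quad(0\le r<d),\qquad\text{where }\mu=\langle-\varepsilon m\rangle. \tag{5.3}$$

### 5.2. Proof of (3)⇒(4)

Condition (4) is equivalent to (1), so it is invariant under $q\mapsto p-q$ and $q\mapsto q^{-1}\bmod p$. It therefore suffices to treat the three types, up to the sign of $q$.

In type (i) we may take $q=mk+1$. If $\gcd(m,k)=1$, then $x_0=0$ gives $a_j\equiv kj$, and these are distinct. If $\gcd(m,k)=2$, then $x_0=m/2$ gives two runs of length $m/2$. They list the even and the odd residues.

In types (ii) and (iii), $d$ is odd and prime to $m$. Also $d<m$: the inequality $q<m^2$ otherwise leaves only $d=m+1$ with $\varepsilon=-1$, and $m+1$ divides neither $2m+1$ nor $m-1$. Replace $q$ by $[\varepsilon q]=[\varepsilon dm+d]$ and take $x_0=(d-1)/2$. Then $k\equiv\varepsilon d$ is prime to $m$, and (5.3) applies.

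- In type (ii), $2\mu\equiv-1\pmod d$. So $r+\langle\mu r\rangle$ equals $r/2$ for even $r$ and $(r+d)/2$ for odd $r$.
- In type (iii), $\mu=1$. So $r+\langle\mu r\rangle$ equals $2r$ for $r<d/2$ and $2r-d$ for $r>d/2$.

In both cases these numbers are a permutation of $0,\dots,d-1$. So (5.2) holds, and (4) follows. ∎

### 5.3. Proof of (4)⇒(3)

For $0\le j<m$, both digits $a_j$ and $b_j$ run through $0,\dots,m-1$. Summing the $x_j$ gives
$$mx_0+q\,\frac{m(m-1)}2\equiv(m+1)\frac{m(m-1)}2\pmod{m^2}.$$
Multiplying by $2/m$ and reducing modulo $m$ gives $2x_0\equiv d-1$. So $2x_0$ is $d-1$ or $m+d-1$.

Replacing $(q,x_0)$ by $(p-q,\,m-1-x_0)$ negates each $a_j$ modulo $m$, and so preserves (4). It replaces $d$ by $m-d$ and exchanges the two possibilities for $2x_0$. We may therefore assume that one of the following holds:

- **Case 1:** $2x_0=d-1$ and $3d\le 2m$.
- **Case 2:** $2x_0=m+d-1$ and $3d<m$.

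If $d=1$, then every $a_j$ is congruent to $kj$ or $kj+1$, so $\gcd(m,k)\le2$ and $q$ is of type (i). (If $k=0$, then $m=2$ and $q=m-1$.) From now on $d>1$, so $d\nmid m$.

**Case 1.** Here $D=d-1$ and $\ell_r=|J_r|$. Both lengths $e$ and $e+1$ occur, because $d\nmid m$. We first show that $k\equiv\pm d$.

Suppose $e\ge2$. Then $I+k$ consists of the second terms of the runs, so it is disjoint from $I$. There are $s,s'\in I$ with $|s-s'|=1$ that begin runs of lengths $e$ and $e+1$ respectively. By (5.1),
$$s+(e+1)k\in I+k,\qquad s'+(e+1)k\in I .$$
So the disjoint arcs $I$ and $I+k$, each with $d$ elements, are adjacent. Hence $k\equiv\pm d$.

Suppose $e=1$. Every element of the arc $\{d,\dots,m-1\}$ is then the second term of a run, so the arc $\{d,\dots,m-1\}-k$ lies in $I$. Since $x_0+d=(3d-1)/2<m$, we have $c_1=0$, and so $k=a_1\notin I$. The shifted arc therefore contains $0$. As $-1\notin I$, it begins at $0$. Hence $k=d$.

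So $k\equiv\varepsilon d$ for some $\varepsilon=\pm1$, and (5.3) applies. For $0<r<d$, the integer $r+\langle\mu r\rangle$ is congruent to one of $1,\dots,d-1$, and it exceeds $-d/2\ge d-m$. Therefore
$$r+\langle\mu r\rangle>0\qquad(0<r<d).$$
Since $\mu\neq0$, taking $r=1$ gives $\mu\ge1$.

Now let $r$ be least with $\mu r>d/2$. Then $2\le r<d$ and $\langle\mu r\rangle=\mu r-d$. Minimality of $r$ and the last inequality give
$$2\mu(r-1)+1\le d\le(\mu+1)r-1 .$$
Comparing the two ends gives $(\mu-1)(r-2)\le0$. So either $\mu=1$, or $r=2$ and $d=2\mu+1$.

As $\mu\equiv-\varepsilon m\pmod d$, the odd number $d$ divides $m+\varepsilon$ or $2m-\varepsilon$, respectively. Thus $[\varepsilon q]=d(m+\varepsilon)$ is of type (iii) or (ii).

**Case 2.** Here $x_0\ge d$, so $D=d$. Also $e\ge3$. The set $J_0$ is symmetric under $j\mapsto-1-j$, and $J_d=J_0+m$. So runs $0$ and $d$ have the same length $h=|J_0|/2$, and $2\le h<e$. The *middle* runs $1,\dots,d-1$ have length $e$ or $e+1$. Every run has a second term, so again $I\cap(I+k)=\emptyset$.

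We claim that the middle runs all have the same length. Suppose not. Put $I'=\{0,\dots,d-1\}$ and $\phi(s)=s+(e+1)k$. For a middle run, (5.1) gives $\phi(s_r)\in I'$ if $\ell_r=e+1$, and $\phi(s_r)\in I'+k$ if $\ell_r=e$.

So the arc $\phi(\{1,\dots,d\})$ meets both of the disjoint arcs $I'$ and $I'+k$. It must contain the point just after one of them, namely $d$ or $d+k$. That point lies in neither $I'$ nor $I'+k$, so it can only be $\phi(s_d)$. By (5.1), $\phi(s_d)\equiv d+(e+1-h)k$. Hence $nk\equiv0$ for $n=e+1-h$ or $n=e-h$. But $0<n\le e$, and some run has $e+1$ distinct terms. This contradiction proves the claim.

Let $f\ge3$ be the common length, so that $m=(d-1)f+2h$. Both $f$ and $2h$ lie in $\{e,e+1\}$, and they differ because $d\nmid m$. So $f=2h+\varepsilon$ for some $\varepsilon=\pm1$. Thus $f$ is odd and
$$df=m+\varepsilon .$$

By (5.1), the differences $s_{r+1}-s_r$, $1\le r<d$, are all congruent to $fk+1$. They have absolute value less than $d<m/2$, so they are equal. Since $\{s_1,\dots,s_d\}=\{1,\dots,d\}$, their common value is $\pm1$. Now $f$ is a unit modulo $m$ and $k\not\equiv0$, so $fk\equiv-2$. Therefore, modulo $m^2$,
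$$fq=fkm+fd\equiv\varepsilon-m,\qquad q\cdot f(m+\varepsilon)\equiv\varepsilon^2-m^2\equiv1 .$$
Since $f<m$, the inverse of $q$ modulo $p$ is $f(m+\varepsilon)$, which is of type (iii). ∎

This completes the proof of the Theorem.
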